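\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\uc}{\underline{\mathsf{c}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pb}{\p_{\rm tan}^{\beta}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A Short Proof of the Linear Stability of\\ Thermoelastic Contact Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
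\maketitle

\begin{abstract}
We consider the linearized free boundary problem for contact discontinuities in two- and three-dimensional thermoelasticity without heat conduction. Chen, Secchi, and Wang proved tame {\it a priori} estimates for this problem in Sobolev spaces, uniformly in the strength of the discontinuity, under a condition on the background state. We give a short proof of their theorem under a weaker condition. The main unknown is the displacement, which is continuous across the interface and has the perturbation of the front as its normal trace. After a null Lagrangian is added to the elastic energy, the rate of displacement and the stress solve a symmetric system whose energy flux has no jump. Thus no boundary integral needs to be estimated. The normal derivatives are read off from a second-order equation for which the interface is noncharacteristic.
\end{abstract}

\tableofcontents

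\section{Introduction}

We are concerned with contact discontinuities in a compressible neo-Hookean body that does not conduct heat, in dimension $d=2$ or $3$. No mass crosses such an interface and the velocity is continuous, while the entropy, the pressure, and the deformation gradient may jump. In Eulerian variables the interface is a characteristic free boundary for a symmetric hyperbolic system.

The linear stability of these waves was established by {\sc Chen--Secchi--Wang} \cite[Theorem 3.1]{CSW}. They linearize around a small perturbation of a piecewise constant state and obtain tame estimates in $H^s$ whose constants stay bounded as the jump tends to zero. The analogous waves in magnetohydrodynamics were constructed by {\sc Morando--Trakhinin--Trebeschi} \cite{MTT} in two dimensions under a Rayleigh--Taylor sign condition. {\sc Wang--Xin} \cite{WX} later removed that condition and covered three dimensions by working in Lagrangian coordinates. In the magnetohydrodynamic problem the pressure is continuous, whereas here its jump enters the principal part of the linearized boundary conditions. For other free boundary problems of compressible elastodynamics, see {\sc Chen--Hu--Wang} \cite{CHW}, {\sc Trakhinin} \cite{T18}, and {\sc Zhang} \cite{Z}.

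The purpose of this paper is to give a simpler proof of the theorem of \cite{CSW}, of which we know no other proof. We obtain the same estimates under the single condition
\[
[\bar F_{11}]^2\sum_{j=2}^d\bar F_{jj}^{-2}<4
\]
on the principal stretches of the background state. This is weaker than the condition of \cite{CSW} in both dimensions. We do not claim that it is necessary and, like \cite{CSW}, we prove only {\it a priori} estimates for the linearized problem.

The proof in \cite{CSW} has to overcome three obstacles. The normal derivatives of the characteristic variables must be recovered from linearized involutions. The front needs its own estimate in fractional spaces. Finally, the energy identity contains a top-order boundary integral. After a cancellation, this integral is absorbed by means of a trace inequality with explicit constant, separately for each tangential direction.

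We avoid these steps by introducing the displacement $\xi$, defined from the velocity perturbation by a transport equation. The kinematic boundary conditions then say exactly that $\xi$ is continuous and that the front perturbation is $\xi\cdot N$. The perturbations of the pressure and of the deformation gradient are first derivatives of $\xi$, up to transported remainders. The other boundary conditions express the continuity of a normal stress $A^{1\ell}\p_\ell\xi$, again up to such remainders. The tensor $A$ is symmetric, and one application of the Cauchy--Schwarz inequality shows that it is positive definite under the condition above. What is left is the usual energy estimate for a symmetric system, the same for all tangential derivatives and both dimensions.

The ingredients have a long history. The displacement is the basic unknown of the energy principle of {\sc Bernstein et al.}~\cite{BFKK}, and its equation \eqref{xi.eq} on a moving background goes back to {\sc Frieman--Rotenberg} \cite{FR}. It is also the natural unknown in the Lagrangian treatments of {\sc Lindblad} \cite{L} and \cite{WX,Z}. We do not pass to Lagrangian variables, since our basic state need not solve the equations. For null Lagrangians in elasticity see {\sc Ball} \cite{B}, and for the relation between coercivity of the stored energy and well-posedness of second-order boundary value problems see {\sc Serre} \cite{S}. The use of transport equations for linearized constraints comes from \cite{T18,CSW}, and the symmetry of $A$ is the counterpart of the cancellation found in \cite{CSW}. From \cite{CSW} we take the formulation and some notation, but none of the estimates.

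Section \ref{sec.form} recalls the nonlinear problem, and Section \ref{sec.main} contains its linearization and the main theorem. Standard tools are listed in Section \ref{sec.tools}. In Section \ref{sec.disp} we rewrite the problem in terms of the displacement. The normal and tangential derivatives are estimated in Sections \ref{sec.normal} and \ref{sec.tan}, and the proof is concluded in Section \ref{sec.proof}. Appendix \ref{app.A} compares the stability conditions, and Appendix \ref{app.B} proves a routine lemma.

\section{Formulation of the Nonlinear Problem}\label{sec.form}

We refer to \cite[\S2]{CSW} for the derivation of the problem recalled here. Repeated indices $k,\ell$ are summed from $1$ to $d$, and $\bm e_1,\dots,\bm e_d$ is the standard basis of $\R^d$.

\subsection{Equations of Motion}

The unknown $U=(p,v,F_1,\dots,F_d,S)$ consists of the pressure, the velocity, the columns of the deformation gradient $F=(F_{ij})$, and the entropy. The density is $\rho=(\det F)^{-1}$, and the equation of state $p=p(\rho,S)$ is smooth with $c^2:=p_\rho>0$. With $\D:=\p_t+v\cdot\nabla$ and $X_j:=F_j\cdot\nabla$, the equations are
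\begin{equation}\label{system}
\begin{aligned}
&\frac{1}{\rho c^2}\D p+\nabla\cdot v=0,\qquad
&&\rho\,\D v+\nabla p-\rho\sum_{j=1}^dX_jF_j=0,\\
&\rho(\D F_j-X_jv)=0\quad(1\le j\le d),\qquad &&\D S=0.
\end{aligned}
\end{equation}

\subsection{Contact Discontinuities in a Fixed Domain}

Let the interface be $x_1=\varphi(t,x')$, where $x'=(x_2,\dots,x_d)$. Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$ and $\|\chi'\|_{L^\infty}<1$. We flatten the interface by substituting $\varPhi:=x_1+\chi(x_1)\varphi(t,x')$ for $x_1$, and set
\[
N:=(1,-\p_2\varPhi,\dots,-\p_d\varPhi),\qquad n^1:=N/\p_1\varPhi,\qquad n^j:=\bm e_j\quad(j\ge2).
\]
System \eqref{system} keeps its form provided that, from now on,
\begin{equation}\label{ops}
\nabla=n^k\p_k,\qquad \D=\p_t+w_k\p_k,\qquad
w_1:=\frac{v\cdot N-\p_t\varPhi}{\p_1\varPhi},\quad w_j:=v_j\quad(j\ge2).
\end{equation}
We abbreviate it as $L(U,\varPhi)U=0$. It is posed in $\varOmega_T:=(-\infty,T)\times\{x\in\R^d:x_1\neq0\}$, and the interface is $\omega_T:=(-\infty,T)\times\{x_1=0\}$. We write $z^\pm$ for the traces from $\pm x_1>0$ and $[z]:=z^+-z^-$. Unless stated otherwise, derivatives and Sobolev norms on $\varOmega_T$ are taken on its two components separately.

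The boundary conditions on $\omega_T$ are
\begin{equation}\label{bc}
\p_t\varphi=v^+\cdot N,\quad [v]=0,\quad [p]=\rho^+(F_1^+\cdot N)[F_{11}],\quad
[F_{11}\p_j\varphi+F_{j1}]=0\quad(j\ge2),
\end{equation}
and the discontinuities under consideration satisfy the constraints
\begin{equation}\label{constr}
[\rho F_1\cdot N]=0,\qquad F_j^\pm\cdot N=0\quad(j\ge2)\qquad\text{on }\omega_T.
\end{equation}
The background state has $\bar\varphi=0$ and takes the constant values $\bar U^\pm=(\bar p^\pm,0,\bar F^\pm,\bar S^\pm)$ in $\pm x_1>0$. Here $\bar F^\pm=\mathrm{diag}(\bar F_{11}^\pm,\bar F_{22},\dots,\bar F_{dd})$ has positive diagonal entries, $[\bar F_{11}]\ge0$, and
\begin{equation}\label{back}
\bar\rho^\pm=(\det\bar F^\pm)^{-1},\qquad \bar p^\pm=p(\bar\rho^\pm,\bar S^\pm),\qquad
[\bar p]=\bar\rho^+\bar F_{11}^+[\bar F_{11}]=\bar\rho^-\bar F_{11}^-[\bar F_{11}].
\end{equation}

In \cite{CSW} the side $x_1<0$ is reflected onto $x_1>0$. This preserves all norms, and its only effect on the boundary operator below is that $[\p_1U]$ appears there as $\p_1U^++\p_1U^-$.

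\section{Linearized Problem and Main Theorem}\label{sec.main}

\subsection{Basic State}

Henceforth $(U,\varphi)$ is the {\it basic state}, denoted by $(\mathring U,\mathring\varphi)$ in \cite{CSW}, and $\D,\nabla,X_j,N$ are built from it. We assume that $\rho=(\det F)^{-1}$ and $p=p(\rho,S)$, that \eqref{bc} and \eqref{constr} hold, and that
\begin{equation}\label{small}
\|U-\bar U\|_{H^6(\varOmega_T)}+\|\varphi\|_{H^6(\omega_T)}\le K
\end{equation}
for a small constant $K\le1$. The basic state is not required to solve \eqref{system}.

On $\omega_T$ we have $\p_1\varPhi=1$ and, by \eqref{bc},
\begin{equation}\label{tangent}
w_1^\pm=0,\qquad [w]=0.
\end{equation}
Thus $\D$ acts tangentially on $\omega_T$, in the same way from both sides. For a $d\times d$ matrix $M$, let $M':=(M_{ij})_{i,j\ge2}$. By \eqref{constr}, $N^{\mathsf T}F=(F_1\cdot N,0,\dots,0)$ on $\omega_T$, so that $\det F=(F_1\cdot N)\det F'$ there. Hence
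\begin{equation}\label{varrho}
\varrho:=\rho^\pm F_1^\pm\cdot N=\frac{1}{\det (F^\pm)'},\qquad [p]=\varrho[F_{11}]\qquad\text{on }\omega_T.
\end{equation}

\subsection{Linearization and Main Theorem}

Let $V=(q,u,G_1,\dots,G_d,\theta)$ and $\psi$ be the perturbations of $U$ and $\varphi$, where $V$ is the good unknown $\dot V$ of \cite{CSW}. The effective linear problem of \cite[\S3.2]{CSW} is $\mathbb L_e'V=f$, $\mathbb B_e'(V,\psi)=g$. The interior equations read
\begin{equation}\label{lin}
\begin{pmatrix}
(\rho c^2)^{-1}\D q+\nabla\cdot u\\[1mm]
\rho\,\D u+\nabla q-\rho\sum_{j=1}^dX_jG_j\\[1mm]
\rho(\D G_j-X_ju)_{1\le j\le d}\\[1mm]
\D\theta
\end{pmatrix}+\mathcal CV=f\qquad\text{in }\varOmega_T,
\end{equation}
where $\mathcal CV:=\frac{\mathrm d}{\mathrm d\epsilon}L(U+\epsilon V,\varPhi)U|_{\epsilon=0}$ is of order zero in $V$ and linear in the first derivatives of $U$. The boundary conditions on $\omega_T$, with $g=(g_0,g_v,g_1,\dots,g_d)$, read
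\begin{subequations}\label{lbc}
\begin{align}
\D\psi-u^+\cdot N-(\p_1v^+\cdot N)\psi&=g_0,\label{lbc.a}\\
[u]+[\p_1v]\psi&=g_v,\label{lbc.b}\\
[q]-\varrho[G_{11}]-[F_{11}]\dot\varrho(G)+b_1\psi&=g_1,\label{lbc.c}\\
[G_{11}\p_j\varphi+G_{j1}]+[F_{11}]\p_j\psi+b_j\psi&=g_j\qquad(j\ge2).\label{lbc.d}
\end{align}
\end{subequations}
Here $\dot\varrho(G):=-\varrho\tr\big(G'(F')^{-1}\big)^+$ is the derivative of $1/\det F'$ at $F^+$ in the direction $G^+$, and
\[
b_1:=[\p_1p]-\varrho[\p_1F_{11}]-[F_{11}]\dot\varrho(\p_1F),\qquad
b_j:=[\p_1F_{11}\,\p_j\varphi+\p_1F_{j1}].
\]

\begin{theorem}\label{thm}
Let $d\in\{2,3\}$, $T>0$, and let $s\ge1$ be an integer. Suppose that
\begin{equation}\label{stab}
\delta:=\frac{[\bar F_{11}]}{2}\Big(\sum_{j=2}^d\bar F_{jj}^{-2}\Big)^{1/2}<1.
\end{equation}
Then there are $K_0,C_0>0$ with the following property. Let the basic state be as above, with $K\le K_0$ and $(U-\bar U,\varphi)\in H^{s+2}(\varOmega_T)\times H^{s+2}(\omega_T)$. Let $(V,\psi)\in H^{s+1}(\varOmega_T)\times H^{s+3/2}(\omega_T)$ vanish for $t<0$, and define $f,g$ by \eqref{lin}--\eqref{lbc}. Then
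\begin{equation}\label{tame}
\begin{aligned}
\|V\|_{H^s(\varOmega_T)}+\|\psi\|_{H^{s+1/2}(\omega_T)}
\le C_0\Big\{&\|f\|_{H^s(\varOmega_T)}+\|g\|_{H^{s+1/2}(\omega_T)}\\
&+\kappa\big(\|f\|_{H^3(\varOmega_T)}+\|g\|_{H^{7/2}(\omega_T)}\big)\Big\},
\end{aligned}
\end{equation}
where $\kappa:=\|U-\bar U\|_{H^{s+2}(\varOmega_T)}+\|\varphi\|_{H^{s+2}(\omega_T)}$ if $s\ge4$, and the term with $\kappa$ is absent if $s\le3$. The constants $K_0$ and $C_0$ can be chosen uniformly on every compact set of background states satisfying \eqref{stab}. Such a set may include states with $[\bar F_{11}]=0$.
\end{theorem}

The basic states of \cite{CSW} satisfy all our assumptions, together with further boundary identities that we do not need. Therefore Theorem \ref{thm} contains \cite[Theorem 3.1]{CSW}, in view of the next proposition, which is proved in Appendix \ref{app.A}.

\begin{proposition}\label{pro.comp}
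Let $a:=\bar F_{11}^+$. The stability condition of {\rm\cite{CSW}}, namely $[\bar F_{11}]/a<\bar F_{22}^2/a^2$ if $d=2$, and $[\bar F_{11}]/a<1/\bar C$ if $d=3$, where
\[
\bar C:=\Big(1+\frac{\bar F_{22}^2}{\bar F_{33}^2}\Big)^{1/2}
\Big\{\max\Big(1,\frac{a^2}{\bar F_{22}^2}\Big)+\max\Big(1,\frac{a^2}{\bar F_{33}^2}\Big)\frac{\bar F_{33}}{\bar F_{22}}\Big\},
\]
implies $\delta<1/2$.
\end{proposition}

\section{Notation and Standard Tools}\label{sec.tools}

\subsection{Notation}

We write $\|\cdot\|_m$ for the norm of $H^m(\varOmega_T)$, $\p$ for first derivatives in $(t,x)$, and $\pb$ for derivatives in $(t,x')$. A bracket with two entries is a commutator. Constants in $\lesssim$ may depend on $T$, $s$, $\chi$, the equation of state, and the compact set in Theorem \ref{thm}, but not on the basic state or on small $K$. Terms containing $\kappa$ are always omitted when $s\le3$.

As in \cite{CSW}, $\cc_m$ stands for any smooth matrix-valued function of the derivatives of order at most $m$ of $(U-\bar U,\varPhi-x_1)$, and $\uc_m$ for one that vanishes when these derivatives do. The function may be different on the two sides, and may use the values of these derivatives at both $(t,x_1,x')$ and $(t,-x_1,x')$. Thus $w$, $\mathcal C$, and $b_1,\dots,b_d$ are of the form $\uc_1$. For $a=\cc_1$ we have
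\begin{equation}\label{rules}
\p a=\uc_2,\qquad \D(a\,\p z)=a\,\p\D z+\uc_2\,\p z.
\end{equation}

\subsection{Product Estimates}

We use the Moser inequalities
\[
\|\p^\alpha a\,\p^{\alpha'}z\|_0\lesssim\|a\|_{L^\infty}\|z\|_m+\|a\|_m\|z\|_{L^\infty}\quad(|\alpha|+|\alpha'|\le m),\qquad
\|b(a)\|_m\le C(\|a\|_{L^\infty})\|a\|_m,
\]
where $b$ is smooth and $b(0)=0$. See \cite{AG} for the whole space; they pass to $\varOmega_T$ by extension.

\begin{lemma}\label{lem.prod}
If $|\alpha|+|\alpha'|\le s$, then
\begin{equation}\label{prod}
\|\p^\alpha\uc_2\,\p^{\alpha'}z\|_0\lesssim K\|z\|_s+\kappa\|z\|_3.
\end{equation}
The same bound holds for $\|\uc_2z\|_s$ and, if $|\alpha|\le s$, for $\|[\p^\alpha,\cc_1]\p z\|_0$. Moreover, $\|\cc_2z\|_s\lesssim\|z\|_s+\kappa\|z\|_3$.
\end{lemma}

\begin{proof}
Since $d+1\le4$, we have $H^3\subset L^\infty$ and $H^1\subset L^4$. Also $\|\uc_2\|_4\lesssim K$, and $\|\uc_2\|_s\lesssim\kappa$ if $s\ge4$. This gives \eqref{prod} for $s\ge3$. If $s\le2$, either $|\alpha|\le1$ and $\|\p^\alpha\uc_2\|_{L^\infty}\lesssim K$, or $|\alpha|=s=2$ and we put both factors in $L^4$. The other assertions follow from the Leibniz rule, since $\p\cc_1=\uc_2$ and $\cc_2$ is a constant plus $\uc_2$.
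\end{proof}

\subsection{Transport and Lifting}\label{sec.transport}

By \eqref{tangent}, the field $w$ is Lipschitz across $\omega_T$ and tangent to it. For $0\le t\le T$ its flow is uniformly bi-Lipschitz, preserves each side, and turns $\D$ into $\p_t$. This has the following consequences for functions vanishing for $t<0$.
\begin{itemize}
\item[(i)] If $z,\D z\in L^2(\varOmega_T)$, then $\|z\|_0\lesssim\|\D z\|_0$, and $\D z$ is also the derivative in the sense of distributions across $\omega_T$. The product rule for $\D$ holds for such functions.
\item[(ii)] If $z,\D z\in L^1(\varOmega_T)$, then $\int_{\R^d}z(t)=\int_0^t\int_{\R^d}(\D z+z\,\p_kw_k)$.
\item[(iii)] If $z\in H^1(\omega_T)$ and $|\D z|\lesssim|z|$, then $z=0$.
\end{itemize}
The next lemma is standard; a proof is included in Appendix \ref{app.B}.

\begin{lemma}\label{lem.std}
Let $g\in H^{s+1/2}(\omega_T)$ and $z\in H^{s+1}(\varOmega_T)$ vanish for $t<0$.
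\begin{itemize}
\item[\rm(a)] There is $h$, vanishing for $t<0$, with $h^\pm=g$ and $\|h\|_{m+1}\lesssim\|g\|_{H^{m+1/2}(\omega_T)}$ for $0\le m\le s$.
\item[\rm(b)] For $B=\uc_1$, the equation $\D\xi+B\xi=z$ has a solution $\xi\in H^{s+1}(\varOmega_T)$ vanishing for $t<0$.
\end{itemize}
\end{lemma}

\section{Reformulation in Terms of the Displacement}\label{sec.disp}

From here on the hypotheses of Theorem \ref{thm} are in force, and we may suppose that the right-hand side of \eqref{tame} is finite.

\subsection{The Displacement}

Let $h=(h_0,h_v,h_1,\dots,h_d)$ be the lifting of $g$ from Lemma \ref{lem.std}(a). By Lemma \ref{lem.std}(b), there is an $\R^d$-valued $\xi\in H^{s+1}(\varOmega_T)$, vanishing for $t<0$, such that
\begin{equation}\label{xi.eq}
y:=\D\xi=u+(\xi\cdot\nabla)v+h_0\bm e_1+\mathbf 1_{\{x_1<0\}}h_v.
\end{equation}
The right-hand side shows that $y\in H^{s+1}(\varOmega_T)$ as well.

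\begin{lemma}\label{lem.xi}
On $\omega_T$ we have $[\xi]=[y]=0$ and $\psi=\xi\cdot N$.
\end{lemma}

\begin{proof}
On $\omega_T$,
\[
(\xi\cdot\nabla)v=(\xi\cdot N)\p_1v+\sum_{j\ge2}\xi_j\p_jv.
\]
The first condition in \eqref{bc} is $\D\varphi=v_1$. Differentiating it gives $\D N_j=-N\cdot\p_jv$ for $j\ge2$. Hence \eqref{xi.eq} yields
\[
\D(\xi^+\cdot N)=u^+\cdot N+(\p_1v^+\cdot N)(\xi^+\cdot N)+g_0.
\]
This is equation \eqref{lbc.a}, so $\xi^+\cdot N=\psi$ by \S\ref{sec.transport}(iii). Next we take the jump of \eqref{xi.eq} and use $[\p_jv]=0$ for $j\ge2$:
\[
\D[\xi]=\big([u]+[\p_1v]\psi-g_v\big)+([\xi]\cdot N)\p_1v^-+\sum_{j\ge2}[\xi_j]\p_jv.
\]
The first term on the right vanishes by \eqref{lbc.b}. Thus $[\xi]=0$, again by (iii), and $[y]=\D[\xi]=0$.
\end{proof}

\subsection{Error Terms}

Define $r=(r_0,r_1,\dots,r_d,\theta)$ by
\begin{equation}\label{r.def}
q=-\rho c^2\,\nabla\cdot\xi+r_0,\qquad G_j=X_j\xi+r_j\quad(1\le j\le d).
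\end{equation}
We use three symbols for generic functions of the following forms:
\[
\cR=\cc_2(f,h,\p h)+\uc_2(V,\xi,\p\xi),\qquad
\cT=\cc_1(r,h)+\uc_1\xi,\qquad
\cW=\cc_1(V,\xi,\p\xi,h).
\]
So $\cR$ consists of data and of terms with a small coefficient, and $\cT$ will be controlled by transport. Every $\cT$ is a $\cW$, and $\uc_2\cW$ is an $\cR$. Set
\[
\cS_m:=\|f\|_m+\|h\|_{m+1},\qquad \cN_m:=\|V\|_m+\|\xi\|_{m+1},\qquad
\cM:=\cS_s+K\cN_s+\kappa(\cS_3+\cN_3).
\]
Our aim is to show that $\cN_s\lesssim\cM$. We write $O(\cM)$ for any function whose $L^2(\varOmega_T)$ norm is $\lesssim\cM$.

\begin{lemma}\label{lem.err}
We have $\D\cT=\cR$. For $|\alpha|\le s$, the functions
\[
\p^\alpha\cR,\qquad [\p^\alpha,\cc_1]\p\cW,\qquad \D\p^\alpha\cT,\qquad \p^\alpha\cT
\]
are all $O(\cM)$.
\end{lemma}

\begin{proof}
By \eqref{xi.eq}, both $y-u$ and $\p(y-u)$ are of the form $\cR$. Hence \eqref{rules} and \eqref{lin} give
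\[
\D r_0=\D q+\rho c^2\nabla\cdot u+\cR=\cR,\qquad
\D r_j=\D G_j-X_ju+\cR=\cR,\qquad \D\theta=\cR.
\]
The product rule then gives $\D\cT=\cR$. The first two bounds follow from Lemma \ref{lem.prod}, which also shows that $\|\cW\|_s\lesssim\cS_s+\cN_s+\kappa(\cS_3+\cN_3)$ and, for $s\ge3$, that $\|\cW\|_3\lesssim\cS_3+\cN_3$. These two bounds imply the third, because $\D\p^\alpha\cT=\p^\alpha\cR-[\p^\alpha,w_k]\p_k\cT$. The fourth follows from the third by \S\ref{sec.transport}(i).
\end{proof}

\subsection{A Symmetric System}

Write $(a\otimes b)z:=a(b\cdot z)$, and put
\[
\pi:=p-\tfrac12(\bar p^++\bar p^-),\qquad E_j:=N\otimes\bm e_j-\bm e_j\otimes N\quad(j\ge2).
\]
Define $d\times d$ matrices
\begin{equation}\label{A.def}
A^{k\ell}:=\rho c^2\,n^k\otimes n^\ell+\rho\sum_{j=1}^d(F_j\cdot n^k)(F_j\cdot n^\ell)\,I+B^{k\ell},
\end{equation}
where $B^{j1}=-B^{1j}:=\pi E_j$ for $j\ge2$, and all other $B^{k\ell}$ are zero. The term $B^{k\ell}$ is the null Lagrangian. It does not affect the principal part of the interior equations, and it is chosen to match the boundary conditions. We regard $A=(A^{k\ell})$ as a $d^2\times d^2$ matrix. It is of the form $\cc_1$, and we denote by $\bar A$ its value at the background state.

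\begin{lemma}\label{lem.pos}
For small $K$, the matrix $A$ is symmetric and uniformly positive definite.
\end{lemma}

\begin{proof}
Since $E_j$ is skew-symmetric, $(A^{k\ell})^{\mathsf T}=A^{\ell k}$. At the background state, $n^k=\bm e_k$, each $E_j$ has operator norm $1$, and $2|\pi|=\bar\rho\bar F_{11}[\bar F_{11}]$ on both sides by \eqref{back}. For $M_1,\dots,M_d\in\R^d$ let $Q:=\bar\rho\sum_{j=1}^d\bar F_{jj}^2|M_j|^2$. Dropping the nonnegative contribution of the first term in \eqref{A.def}, we get
\[
M_k\cdot\bar A^{k\ell}M_\ell
\ge Q-\bar\rho\bar F_{11}[\bar F_{11}]\,|M_1|\sum_{j\ge2}|M_j|
\ge Q-2\delta\bar\rho\,\bar F_{11}|M_1|\Big(\sum_{j\ge2}\bar F_{jj}^2|M_j|^2\Big)^{1/2}
\ge(1-\delta)Q.
\]
Finally, $\|A-\bar A\|_{L^\infty}\lesssim K$.
\end{proof}

This is the only place where \eqref{stab} is used.

\begin{proposition}\label{pro.sys}
There are stresses $\varSigma^k=A^{k\ell}\p_\ell\xi+\cT$, $1\le k\le d$, and functions $\cT^k$ of the form $\cT$, such that
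\begin{subequations}\label{sym}
\begin{alignat}{2}
\rho\,\D y-\p_k\varSigma^k&=\p_k\cT^k+\cR\qquad&&\text{in }\varOmega_T,\label{sym.a}\\
\D\varSigma^k-A^{k\ell}\p_\ell y&=\cR&&\text{in }\varOmega_T,\label{sym.b}\\
[y]=[\varSigma^1]&=0&&\text{on }\omega_T.\label{sym.c}
\end{alignat}
\end{subequations}
\end{proposition}

\begin{proof}
{\it 1. Interior equations.} Since $B^{k\ell}=-B^{\ell k}$, the matrices $B^{k\ell}$ contribute no second derivatives of $\xi$ to the divergence, and
\[
\p_k(A^{k\ell}\p_\ell\xi)=\nabla(\rho c^2\nabla\cdot\xi)+\rho\sum_{j=1}^dX_jX_j\xi+\uc_2\p\xi.
\]
Insert \eqref{r.def} into the second row of \eqref{lin}, and use $\D u=\D y+\cR$ and $\cc_1\p_kr=\p_k(\cc_1r)+\cR$. This gives \eqref{sym.a}, for any choice of the terms $\cT$ in $\varSigma^k$. Equation \eqref{sym.b} follows from \eqref{rules} and $\D\cT=\cR$.

{\it 2. Boundary conditions.} Let $\equiv$ denote equality on $\omega_T$ up to traces, from either side, of functions $\cT$. Since the coefficients in $\cT$ can be chosen independently on the two sides, it suffices to show that $[A^{1\ell}\p_\ell\xi]\equiv0$. Note that $g\equiv0$ and $b_j\psi=\uc_1\xi\equiv0$.

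By \eqref{constr}, $X_j=\sum_{i\ge2}F_{ij}\p_i$ on $\omega_T$ for $j\ge2$. Thus $G'\equiv(\p_j\xi_i)_{i,j\ge2}\,F'$, so that
\[
\dot\varrho(G)\equiv-\varrho\dive'\xi,\qquad\text{where }\dive'\xi:=\sum_{j\ge2}\p_j\xi_j.
\]
The same constraint reads $F_{1j}=\sum_{i\ge2}F_{ij}\p_i\varphi$, and so expresses $N$ on $\omega_T$ as a smooth function of $F^+$. Hence $\p_jN=\uc_1$ on $\omega_T$, and Lemma \ref{lem.xi} gives $\p_j\psi\equiv N\cdot\p_j\xi$ for $j\ge2$. Since $\varrho[F_{11}]=[p]$, conditions \eqref{lbc.c} and \eqref{lbc.d} become
\[
[q-\varrho G_{11}]\equiv-[p]\dive'\xi,\qquad
\varrho[G_{11}\p_j\varphi+G_{j1}]\equiv-[p]\,N\cdot\p_j\xi.
\]
Multiply the first relation by $N$ and the second by $-\bm e_j$, and sum over $j\ge2$. We obtain
\begin{equation}\label{jump}
[qN-\varrho G_1]\equiv-[p]\Big((\dive'\xi)N-\sum_{j\ge2}(N\cdot\p_j\xi)\bm e_j\Big)=-[p]\sum_{j\ge2}E_j\p_j\xi.
\end{equation}
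On the other hand, \eqref{constr}, \eqref{varrho}, and \eqref{r.def} show that, on either side of $\omega_T$,
\[
A^{1\ell}\p_\ell\xi=\rho c^2(\nabla\cdot\xi)N+\varrho X_1\xi-\pi\sum_{j\ge2}E_j\p_j\xi
\equiv-(qN-\varrho G_1)-\pi\sum_{j\ge2}E_j\p_j\xi.
\]
Since $[\pi]=[p]$ and $[\p_j\xi]=0$ for $j\ge2$, the jump of this expression is $\equiv0$ by \eqref{jump}.
\end{proof}

Both $y$ and $\varSigma^k$ are of the form $\cW$. Since $w$ and $A-\bar A$ are of the form $\uc_1$, we also have
\begin{equation}\label{frozen}
y=\p_t\xi+\cR,\qquad \varSigma^k=\bar A^{k\ell}\p_\ell\xi+\cT+\cR.
\end{equation}

\section{Estimate of the Normal Derivatives}\label{sec.normal}

\begin{proposition}\label{pro.normal}
For small $K$, we have $\|\xi\|_{s+1}\lesssim\sum_{|\beta|=s}\|\pb\p\xi\|_0+\cM$.
\end{proposition}

\begin{proof}
We have $\rho\,\D y-\bar\rho\,\p_ty=\uc_1\p y=\p\cR+\cR$. Therefore \eqref{sym.a}, \eqref{frozen}, and Lemma \ref{lem.err} give
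\[
\|\bar\rho\,\p_t^2\xi-\bar A^{k\ell}\p_k\p_\ell\xi\|_{s-1}\lesssim\cM.
\]
The coefficients are constant on each side, and $\bar A^{11}$ is invertible by Lemma \ref{lem.pos}. So a derivative of $\xi$ of order $s+1$ containing $\p_1$ at least twice equals, up to $O(\cM)$, a combination of derivatives of the same order containing $\p_1$ fewer times. By induction, all derivatives of order $s+1$ satisfy the asserted bound. Those of lower order follow from the inequality $\|z\|_0\le T\|\p_tz\|_0$ for functions vanishing for $t<0$.
\end{proof}

\section{Estimate of the Tangential Derivatives}\label{sec.tan}

\begin{proposition}\label{pro.tan}
For small $K$ and $|\beta|=s$, we have $\|\pb\p\xi\|_0\lesssim\cM$.
\end{proposition}

\begin{proof}
In this proof, ``in $\mathcal D'$'' means in the sense of distributions on $(-\infty,T)\times\R^d$, that is, across the interface. Tangential derivatives in this sense agree with those taken on each side.

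{\it 1. The source term.} Let $P\in H^{s-1}(\varOmega_T)$ be the function $\p_k\cT^k$ in \eqref{sym.a}, computed on each side. We claim that
\begin{equation}\label{source}
\pb P=\p_kZ^k+O(\cM)\quad\text{in }\mathcal D',\qquad\text{with }Z^k,\ \D Z^k=O(\cM).
\end{equation}
As $s\ge1$, we can write $\pb P$ as one tangential derivative of $z:=\p_{\rm tan}^{\gamma}P$, where $|\gamma|=s-1$. By Lemma \ref{lem.err}, both $z$ and $\D z$ are $O(\cM)$. If the remaining derivative is $\p_j$ with $j\ge2$, take $Z^j=z$ and $Z^k=0$ for $k\neq j$. If it is $\p_t$, take $Z^k=-w_kz$ and use the identity
\[
\p_tz=-\p_k(w_kz)+\D z+z\,\p_kw_k,
\]
which holds in $\mathcal D'$ by \S\ref{sec.transport}(i).

{\it 2. The differentiated system.} Put $\tilde y:=\pb y$ and $\tilde\varSigma^k:=\pb\varSigma^k+Z^k$. Because $[\varSigma^1]=0$, the equation $\rho\,\D y-\p_k\varSigma^k=P+\cR$ holds in $\mathcal D'$. Apply $\pb$ to it and to \eqref{sym.b}. All commutators have the form $[\pb,\cc_1]\p\cW$. Thus Lemma \ref{lem.err} and \eqref{source} give
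\begin{subequations}\label{diff}
\begin{alignat}{2}
\rho\,\D\tilde y-\p_k\tilde\varSigma^k&=O(\cM)\qquad&&\text{in }\mathcal D',\label{diff.a}\\
\D\tilde\varSigma^k-A^{k\ell}\p_\ell\tilde y&=O(\cM)&&\text{in }\varOmega_T.\label{diff.b}
\end{alignat}
\end{subequations}
Since $y\in H^{s+1}(\varOmega_T)$ and $[y]=0$, we have $\tilde y\in H^1((-\infty,T)\times\R^d)$. By \eqref{diff}, the distribution $\p_k\tilde\varSigma^k$ and the functions $\D\tilde\varSigma^k$ are then in $L^2$. In particular,
\begin{equation}\label{flux}
\int_{\R^d}\big(\tilde y\cdot\p_k\tilde\varSigma^k+\tilde\varSigma^k\cdot\p_k\tilde y\big)\,\mathrm dx=0\qquad\text{for almost every }t.
\end{equation}

{\it 3. The energy.} Let $\mathcal E:=\rho|\tilde y|^2+A^{-1}\tilde\varSigma\cdot\tilde\varSigma$. By Lemma \ref{lem.pos}, $\mathcal E$ is comparable to $|\tilde y|^2+|\tilde\varSigma|^2$. The symmetry of $A$, the boundedness of $\D\rho$ and $\D A^{-1}$, and \eqref{diff} yield
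\[
\big|\D\mathcal E-2\big(\tilde y\cdot\p_k\tilde\varSigma^k+\tilde\varSigma^k\cdot\p_k\tilde y\big)\big|\lesssim\mathcal E+|O(\cM)|^2.
\]
Integrating with \S\ref{sec.transport}(ii) and \eqref{flux}, we get
\[
\int_{\R^d}\mathcal E(t)\lesssim\int_0^t\!\int_{\R^d}\mathcal E+\cM^2.
\]
By Gr\"onwall's inequality, $\tilde y$ and $\tilde\varSigma$ are $O(\cM)$. Hence so are $\pb y$ and $\pb\varSigma$. The proposition follows from \eqref{frozen}, Lemma \ref{lem.err}, and the invertibility of $\bar A$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec.proof}

Propositions \ref{pro.normal} and \ref{pro.tan} give $\|\xi\|_{s+1}\lesssim\cM$. By \eqref{xi.eq} and \eqref{r.def}, each component of $V$ is a combination of $\p\xi$, with coefficients that are constant on each side, plus $\cT+\cR$. Hence $\|V\|_s\lesssim\cM$. Next, $\psi$ is the trace of $\xi\cdot N=\xi_1+\uc_1\xi$, and both $\uc_1\xi$ and $\p(\uc_1\xi)$ are of the form $\cR$. The trace theorem gives $\|\psi\|_{H^{s+1/2}(\omega_T)}\lesssim\|\xi\cdot N\|_{s+1}\lesssim\cM$. Altogether,
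\[
\cN_s+\|\psi\|_{H^{s+1/2}(\omega_T)}\lesssim\cS_s+K\cN_s+\kappa(\cS_3+\cN_3).
\]
Since $\cN_s$ is finite, the term $K\cN_s$ can be absorbed when $K\le K_0$ and $K_0$ is small. For $s\le3$ the term with $\kappa$ is absent, and we obtain
\[
\cN_s+\|\psi\|_{H^{s+1/2}(\omega_T)}\lesssim\cS_s.
\]
For $s\ge4$, this estimate at order $3$ applies to the same $\xi$ and $h$, after decreasing $K_0$ if necessary. It gives $\cN_3\lesssim\cS_3$, and so
\[
\cN_s+\|\psi\|_{H^{s+1/2}(\omega_T)}\lesssim\cS_s+\kappa\,\cS_3.
\]
Lemma \ref{lem.std}(a) now yields \eqref{tame}.

All the coefficient functions used above depend smoothly on $\bar U^\pm$, and we have never divided by $[\bar F_{11}]$. The lower bound for $A$ in Lemma \ref{lem.pos} is uniform on compact sets where $\delta<1$. This proves the uniformity of $K_0$ and $C_0$. \qed

\appendix

\section{Proof of Proposition \ref{pro.comp}}\label{app.A}

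If $d=2$, then $0\le[\bar F_{11}]<a$ gives $[\bar F_{11}]^2\le a[\bar F_{11}]<\bar F_{22}^2$, so that $\delta<1/2$. If $d=3$, the inequality $\max(1,\tau^2)\ge\tau$ gives
\[
\bar C\ge\Big(1+\frac{\bar F_{22}^2}{\bar F_{33}^2}\Big)^{1/2}\frac{2a}{\bar F_{22}}
=2a\big(\bar F_{22}^{-2}+\bar F_{33}^{-2}\big)^{1/2}.
\]
Hence $4\delta\le\bar C[\bar F_{11}]/a<1$. \qed

\section{Proof of Lemma \ref{lem.std}}\label{app.B}

(a) Take $\phi\in C_0^\infty(\R^d)$ with integral $1$, supported where the first (time) variable is positive, and set
\[
h(t,x):=\chi(x_1)\int_{\R^d}\phi(\zeta)\,g\big((t,x')-|x_1|\zeta\big)\,\mathrm d\zeta.
\]
This formula uses only earlier values of $g$. So $h$ vanishes for $t<0$, and to estimate it on $\varOmega_T$ we may use any extension of $g$ to $H^{m+1/2}(\R^d)$. The Fourier transform of $h$ in $(t,x')$ is $\chi(x_1)\hat\phi(|x_1|\eta)\hat g(\eta)$. The bound follows from
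\[
\int_{x_1\neq0}\big|\p_1^{i}\big(\chi(x_1)\hat\phi(|x_1|\eta)\big)\big|^2\,\mathrm dx_1\lesssim(1+|\eta|)^{2i-1}\qquad(0\le i\le m+1).
\]

(b) We work on one side at a time. There $w$ and $B$ belong to $H^m$ with $m=\max(s+1,5)$. Extend $w$, $B$, and $z$ across $x_1=0$ by a reflection of order $m$, and mollify them with a kernel supported in $t>0$. The regularized equation has a smooth solution $\xi$ vanishing for $t<0$, given by the method of characteristics. Differentiate the equation at most $s+1$ times and estimate the products as in Lemma \ref{lem.prod}, on the half-space $\varPi_t:=(-\infty,t)\times\R^d$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\|\xi\|_{H^{s+1}(\varPi_t)}^2=\sum_{|\alpha|\le s+1}\|\p^\alpha\xi(t)\|_{L^2(\R^d)}^2
\le C\big(\|\xi\|_{H^{s+1}(\varPi_t)}^2+\|z\|_{H^{s+1}(\varPi_T)}^2\big),
\]
where $C$ depends only on the $H^m$ norms of $w$ and $B$. By Gr\"onwall's inequality the approximate solutions are bounded in $H^{s+1}(\varPi_T)$. A weak limit, restricted to the given side, is the required solution. \qed

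{\small
\begin{thebibliography}{99}

\bibitem{AG} Alinhac, S., G\'erard, P.: {\it Pseudo-Differential Operators and the Nash--Moser Theorem}. American Mathematical Society, Providence (2007).

\bibitem{B} Ball, J.M.: Convexity conditions and existence theorems in nonlinear elasticity. {\it Arch. Ration. Mech. Anal.} {\bf 63}, 337--403 (1977).

\bibitem{BFKK} Bernstein, I.B., Frieman, E.A., Kruskal, M.D., Kulsrud, R.M.: An energy principle for hydromagnetic stability problems. {\it Proc. Roy. Soc. London Ser. A} {\bf 244}, 17--40 (1958).

\bibitem{CSW} Chen, G.-Q., Secchi, P., Wang, T.: Stability of multidimensional thermoelastic contact discontinuities. {\it Arch. Ration. Mech. Anal.} {\bf 237}, 1271--1323 (2020). arXiv:1912.13343.

\bibitem{CHW} Chen, R.M., Hu, J., Wang, D.: Linear stability of compressible vortex sheets in two-dimensional elastodynamics. {\it Adv. Math.} {\bf 311}, 18--60 (2017).

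\bibitem{FR} Frieman, E., Rotenberg, M.: On hydromagnetic stability of stationary equilibria. {\it Rev. Mod. Phys.} {\bf 32}, 898--902 (1960).

\bibitem{L} Lindblad, H.: Well-posedness for the linearized motion of a compressible liquid with free surface boundary. {\it Commun. Math. Phys.} {\bf 236}, 281--310 (2003).

\bibitem{MTT} Morando, A., Trakhinin, Y., Trebeschi, P.: Local existence of MHD contact discontinuities. {\it Arch. Ration. Mech. Anal.} {\bf 228}, 691--742 (2018).

\bibitem{S} Serre, D.: Second order initial boundary-value problems of variational type. {\it J. Funct. Anal.} {\bf 236}, 409--446 (2006).

\bibitem{T18} Trakhinin, Y.: Well-posedness of the free boundary problem in compressible elastodynamics. {\it J. Differ. Eqs.} {\bf 264}, 1661--1715 (2018).

\bibitem{WX} Wang, Y., Xin, Z.: Existence of multi-dimensional contact discontinuities for the ideal compressible magnetohydrodynamics. {\it Commun. Pure Appl. Math.} {\bf 77} (2024). arXiv:2112.08580.

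\bibitem{Z} Zhang, J.: Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics. {\it Arch. Ration. Mech. Anal.} {\bf 244} (2022). arXiv:2102.07979.

\end{thebibliography}
}
\end{document}
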